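\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\Sp{\mathbb S^2}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}

\begin{document}
\title[Exact solvability class and optimal smoothing]
{The exact solvability class and optimal smoothing\\ for infinite energy solutions\\ to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which probability measures can be initial data for the homogeneous Boltzmann equation with a Maxwellian cross section. For every angular kernel with finite momentum transfer, a solution exists on $[0,T]$ if and only if one explicit weight, depending on $T$, is integrable against the datum. The solution is unique without any a priori moment bound. When the condition fails, the cutoff approximations lose all their mass. For a singularity of order $2s$ this gives a formula for the lifespan, which can be zero, finite or infinite. We also prove a sharp pointwise bound on the Fourier transform of every solution. It yields Gevrey regularity of order $1/(2s)$ for all $0<s<1$ unless the datum is a Dirac mass, and it identifies the kernels for which $H^\infty$ smoothing holds.
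\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the spatially homogeneous Boltzmann equation
\begin{equation}\label{bol}
\partial_t f=Q(f,f),\qquad f(0)=F_0,
\end{equation}
where $F_0$ is a probability measure on the velocity space $\RR^3$. For a cross section of Maxwellian type the collision operator is
\[
Q(f,f)(v)=\int_{\RR^3}\int_{\Sp}b(\cos\theta)\{f(v_*')f(v')-f(v_*)f(v)\}\,d\sigma dv_*,
\]
with
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\quad v_*'=v+v_*-v',\quad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
After the usual symmetrization, the kernel $b\ge0$ vanishes for $\theta>\pi/2$. Our only standing assumption is that the momentum transfer is finite:
\begin{equation}\label{H}
0<\Lambda:=\int_{\Sp}b(\cos\theta)\sin^2\frac\theta2\,d\sigma<\infty .
\end{equation}
The main examples satisfy
\begin{equation}\label{sing}
b(\cos\theta)\sim K\theta^{-2-2s}\Big(\log\frac1\theta\Big)^{\mu}\quad(\theta\to0+),\qquad K>0,\ 0\le s<1,\ \mu\ge0 .
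\end{equation}
The inverse power type is $s>0$, $\mu=0$, and the Debye--Yukawa type is $s=0$, $\mu>0$.

Let $P_0$ be the set of probability measures on $\RR^3$ with the weak topology, and let $P_\alpha$ consist of those with a finite moment of order $\alpha$. We write $\hat F(\xi)=\int e^{-iv\cdot\xi}dF(v)$, and $\cK^\alpha$ for the set of characteristic functions $\vp$ with $|\vp(\xi)-1|\le C|\xi|^\alpha$. The existence theory for data of infinite energy has been developed under the hypothesis
\begin{equation}\label{alpha}
\ell_\alpha:=\int_{\Sp}b(\cos\theta)\sin^\alpha\frac\theta2\,d\sigma<\infty\quad\text{for some }\alpha\in(0,2],
\end{equation}
which for \eqref{sing} means $\alpha>2s$. Tanaka \cite{Tan} treated $\alpha=1$. Using the Fourier metrics of Toscani and his collaborators, see \cite{TV}, Cannone--Karch \cite{CK} and Morimoto \cite{Mor} obtained unique global solutions in $\cK^\alpha$. Morimoto--Wang--Yang \cite{MWY} characterized the Fourier image of $P_\alpha$ for $\alpha\ne1$, and deduced global well-posedness in $P_\alpha$. The case $\alpha=1$ and higher moments were added in \cite{MWY2,CMWY}. These results give sufficient conditions on the datum. They leave open what happens at and below the critical order $2s$, and whether there are solutions outside the spaces used in the construction.

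We answer both questions. So that non-existence and uniqueness are as strong as possible, we use a notion of solution that involves no moment. For $n\in\NN$ put $b_n=\min\{b,n\}$ and
\[
\la Q_n(F),\psi\ra=\frac12\iiint b_n\,\{\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\}\,d\sigma\,dF(v)dF(v_*).
\]
We call $F\in C([0,T];P_0)$ a \emph{solution on $[0,T]$} if
\begin{equation}\label{weak}
\int\psi\,dF_t-\int\psi\,dF_0=\lim_{n\to\infty}\int_0^t\la Q_n(F_\tau),\psi\ra\,d\tau
\end{equation}
for all $\psi\in C_c^\infty(\RR^3)$ and $t\in[0,T]$.

The right class of data is described by a linear operator acting on non-negative functions on $[0,\infty)$. Set
\begin{equation}\label{defB}
\cB g(x)=\int_{\Sp}b(\cos\theta)\,g\Big(x\sin^2\frac\theta2\Big)d\sigma,\qquad e^{t\cB}g=\sum_{k\ge0}\frac{t^k}{k!}\cB^kg ,
\end{equation}
where the value $+\infty$ is allowed, and
\[
m(x)=\min\{1,x\},\qquad \Psi=\cB m,\qquad W_t=e^{t\cB}m .
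\]
Since $\cB x=\Lambda x$, we have $W_t(x)\le e^{\Lambda t}x$. For $T>0$ define
\[
\cA_T=\Big\{F\in P_0\,;\ \int W_T(|v|^2)\,dF(v)<\infty\Big\}.
\]
Roughly speaking, $\Psi(|v_*|^2)$ is the rate at which a particle of velocity $v_*$ deflects the others by an amount of order one, and $\cB^km$ accounts for chains of $k$ collisions. The first theorem describes $\cA_T$ in the Fourier space and computes the weight.

\begin{theo}\label{char}
Let $T>0$.

{\rm(i)} Put $\Omega_F(x)=\sup_{|\xi|^2\le x}(1-\operatorname{Re}\hat F(\xi))$. Then $F\in\cA_T$ if and only if $(e^{T\cB}\Omega_F)(1)<\infty$. Under \eqref{alpha}, $\cA_T$ contains $P_\alpha$ and every $F$ with $\hat F\in\cK^\alpha$.

{\rm(ii)} Assume \eqref{sing}, and put $\rho=\mu+1$, $\kappa=2^{-2s-\mu}\pi K$. As $x\to\infty$,
\[
\log\big(x^{-s}W_T(x)\big)\sim(\rho+1)\big(\kappa\Gamma(\rho)T\big)^{\frac1{\rho+1}}\Big(\frac{\log x}\rho\Big)^{\frac\rho{\rho+1}} .
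\]

{\rm(iii)} If $0<s<1$ and $\theta^{2+2s}b(\cos\theta)=K+O(\theta^\delta)$ as $\theta\to0+$ for some $\delta>0$, then, with $\kappa=4^{-s}\pi K$ and constants depending on $b$ and $T$,
\[
W_T(x)\asymp x^s(\log x)^{-3/4}\exp\big(2\sqrt{\kappa T\log x}\,\big),\qquad x\ge2 .
\]
\end{theo}

Our main result is that $\cA_T$ is exactly the class in which \eqref{bol} can be solved.

\begin{theo}\label{main}
Let $F_0\in P_0$ and $T>0$. The problem \eqref{bol} has a solution on $[0,T]$ if and only if $F_0\in\cA_T$. The solution is unique, and there is a constant $C$, depending on $b$, $F_0$ and $T$, such that for $0\le t\le T$ and $0<x\le1$
\begin{equation}\label{tails}
\frac1C\int W_t(x|v|^2)\,dF_0\le\int m(x|v|^2)\,dF_t\le2\int W_t(x|v|^2)\,dF_0 .
\end{equation}
For two solutions $F,\tilde F$ on $[0,T]$, with Fourier transforms $\vp,\tilde\vp$, the function $D(t,x)=\sup_{|\xi|^2\le x}|\vp(t,\xi)-\tilde\vp(t,\xi)|$ satisfies
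\begin{equation}\label{stab}
D(t,\cdot)\le e^{t\cB}D(0,\cdot).
\end{equation}
\end{theo}

Thus the lifespan $T_*=T_*(F_0)$ of the solution is the radius of convergence of the power series $\sum_k\frac{t^k}{k!}\int(\cB^km)(|v|^2)dF_0$. Inserting Theorem \ref{char}(ii) gives the following formula, in which $\la v\ra=(1+|v|^2)^{1/2}$.

\begin{coro}\label{life}
Assume \eqref{sing} and put $\rho=\mu+1$. Let $a_*\in[0,\infty]$ be the supremum of the numbers $a>0$ for which
\[
\int\la v\ra^{2s}\exp\big(a(\log\la v\ra)^{\frac\rho{\rho+1}}\big)\,dF_0(v)<\infty ,
\]
with $a_*=0$ if there is none. Then
\[
T_*=\frac{4^s\rho^\rho}{2\pi K\Gamma(\rho)}\Big(\frac{a_*}{\rho+1}\Big)^{\rho+1}.
\]
In particular, $T_*=4^sa_*^2/(8\pi K)$ for the inverse power type.
\end{coro}

\begin{rema}\label{examples}\rm
Let $b$ be as in Theorem \ref{char}(iii). A finite moment of order $2s$ is necessary for local existence, but not sufficient. For instance, there is no solution with datum $c\la v\ra^{-3-2s}(\log(e+|v|))^{-2}$. The datum $c\la v\ra^{-3-2s}\exp(-(\log\la v\ra)^{2/3})$ has a global solution, although it has no moment of order greater than $2s$. The datum
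\[
c\,\la v\ra^{-3-2s}\big(\log(e+|v|)\big)^{-q}\exp\big(-a\sqrt{\log\la v\ra}\,\big),\qquad a>0,
\]
has the finite lifespan $T_*=4^sa^2/(8\pi K)$, and its solution exists on the closed interval $[0,T_*]$ if and only if $q>1/4$.
\end{rema}

The next theorem shows how existence breaks down. Let $F^n$ be the global solution with datum $F_0$ and kernel $b_n$, and let $B(a,R)$ be the ball with center $a$ and radius $R$.

\begin{theo}\label{loss}
Let $F_0\in P_0$ and $T>0$. If $F_0\in\cA_T$, then $F^n$ converges in $C([0,T];P_0)$ to the solution. If $F_0\notin\cA_T$, then
\[
\lim_{n\to\infty}\ \sup_{a\in\RR^3}F^n_T\big(B(a,R)\big)=0\qquad\text{for every }R>0 .
\]
If $0<T_*<\infty$ and $F_0\notin\cA_{T_*}$, then $\sup_aF_t(B(a,R))\to0$ as $t\uparrow T_*$, for every $R>0$.
\end{theo}

For cutoff kernels, Carlen--Gabetta--Regazzini \cite{CGR} proved that the mass of an infinite energy solution escapes to infinity as $t\to\infty$. Without cutoff this can happen in finite time, or instantly.

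We turn to regularity. For the inverse power type, Morimoto--Yang \cite{MY} and Morimoto--Wang--Yang \cite{MWY} proved that the solutions with $\hat F_0\in\cK^\alpha$, $\alpha>2s$, belong to $H^\infty$ for $t>0$, unless $F_0$ is a Dirac mass. Tu--Wang \cite{TW} recently did the same for the Debye--Yukawa type and $F_0\in P_\alpha$, $\alpha>0$. Stronger smoothing was obtained by Barbaroux--Hundertmark--Ried--Vugalter for densities of finite energy and entropy. In \cite{BHRV} they reach the conjectured Gevrey class of order $1/(2s)$ when $s\le\log(9/5)/\log2\approx0.848$, and for larger $s$ when further moments are finite. In \cite{BHRV2} they treat the Debye--Yukawa type. The following estimate needs neither moments nor entropy, and holds for every kernel.

\begin{theo}\label{smooth}
There is $c_b>0$, depending only on $b$, such that the Fourier transform of any solution on $[0,T]$ satisfies
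\begin{equation}\label{upper}
|\vp(t,\xi)|\le\exp\Big(-c_b\,d_0\min\{1,t\}\,\min\big\{|\xi|^2,\ t\Psi(|\xi|^2)\big\}\Big),
\end{equation}
where $d_0=\iint m(|v-v_*|^2)\,dF_0(v)dF_0(v_*)$. If $F_0$ has a non-zero absolutely continuous part, then $c_bd_0\min\{1,t\}$ can be replaced by a positive constant depending only on $F_0$.

Conversely, if $\vp_0=\hat F_0$ is real and $\vp_0(\xi)\ge e^{-|\xi|^2}$, then the solution is global and
\begin{equation}\label{lower}
\vp(t,\xi)\ge\Big(\min_{|\eta|\le|\xi|}\vp_0(\eta)\Big)\exp\Big(-\min\big\{|\xi|^2,\ t\Psi(|\xi|^2)\big\}\Big).
\end{equation}
\end{theo}

Note that $d_0>0$ unless $F_0$ is a Dirac mass. We do not claim that the factor $\min\{1,t\}$ in \eqref{upper} is optimal for singular data.

\begin{coro}\label{gevrey}
{\rm(i)} The solutions whose data are not Dirac masses all belong to $H^\infty(\RR^3)$ at all positive times if and only if $\Psi(x)/\log x\to\infty$ as $x\to\infty$.

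{\rm(ii)} Let $F$ be a solution on $[0,T]$, with $F_0$ not a Dirac mass, and let $0<t\le T$. For the inverse power type, with any $0<s<1$, $F_t$ has a density $f(t)$ such that $e^{c\la D_v\ra^{2s}}f(t)\in L^2$ for some $c>0$. For the Debye--Yukawa type, $e^{c(\log\la D_v\ra)^{\mu+1}}f(t)\in L^2$ for some $c>0$. The exponents $2s$ and $\mu+1$ cannot be increased, even for $f_0(v)=Ce^{-\sqrt2|v|}$.
\end{coro}

\begin{rema}\label{recover}\rm
The solutions of \cite{CK,Mor,MWY,MWY2} are limits of the $F^n$, so they coincide with ours. If \eqref{alpha} holds with $\alpha<2$ and $F_0\in P_\alpha$, then $t\mapsto\int|v|^\alpha dF_t$ is finite and continuous, see Subsection \ref{ss-moments}. Hence the results above contain the existence and smoothing theorems \cite[Theorems 1.4 and 1.8]{MWY}, and they apply to $\alpha=1$ as well.
\end{rema}

Let us indicate the methods and their origins. Bounding the Fourier transformed equation from above by a linear one is standard for Maxwell models \cite{Bob,BCG,CK}. The new point is a matching bound from below: the Laplace transform of the energy distribution obeys the linear equation $\partial_tU=\cB U$ up to a bounded factor. This gives necessity. It also puts every solution in a uniqueness class, much as positivity does in Widder's theorem \cite{Wid} for the heat equation. For the smoothing we use a comparison principle instead of weighted $L^2$ estimates. Subadditivity of the exponent was used by Desvillettes--Furioli--Terraneo \cite{DFT} to propagate Gevrey bounds, and a strict form of it is used in \cite{BHRV,BHRV2}. Here the gap in the subadditivity is what produces the decay.

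Section \ref{s2} contains the proof of Theorem \ref{char}. Section \ref{s3} deals with existence, necessity, uniqueness and the loss of mass. The smoothing estimates are proved in Section \ref{s4}.

\section{Characterization of $\cA_T$}\label{s2}

We use the variable $z=\sin^2(\theta/2)\in(0,1/2]$. With $\beta(z)=4\pi b(1-2z)$,
\[
\cB g(x)=\int_0^{1/2}g(zx)\beta(z)\,dz,\qquad\Lambda=\int_0^{1/2}z\beta(z)\,dz .
\]
The objects built from $b_n$ are denoted by $\beta_n,\cB_n,\Psi_n,W_{n,t}$, and $n=\infty$ refers to $b$ itself. For finite $n$ we put $\gamma_n=\int b_n\,d\sigma$.

Let $\cC$ be the cone of non-decreasing functions $g:[0,\infty)\to[0,\infty]$ such that $g(0)=0$ and $g(x)/x$ is non-increasing. It contains $m$, and it is stable under $\cB_n$, sums, integrals and minima. For $g\in\cC$ and $a>0$,
\begin{equation}\label{cone}
m(a)g(x)\le g(ax)\le\max\{1,a\}g(x),\qquad g(x+y)\le g(x)+g(y).
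\end{equation}
In particular $g$ is finite everywhere if it is finite at one positive point, and
\begin{equation}\label{triangle}
g(|v+v_*|^2)\le2g(|v|^2)+2g(|v_*|^2).
\end{equation}
To $F\in P_0$ we attach the function
\[
U_F(x)=\int\psi_x\,dF,\qquad\psi_x(v)=1-e^{-x|v|^2}.
\]
It belongs to $\cC$, and a family of measures is tight if and only if $U_F(x)\to0$ as $x\to0$, uniformly over the family. Since $m(y)/2\le1-e^{-y}\le m(y)$, we have for $t\ge0$ and $n\le\infty$
\begin{equation}\label{UW}
\frac12\int W_{n,t}(x|v|^2)\,dF\le e^{t\cB_n}U_F(x)\le\int W_{n,t}(x|v|^2)\,dF .
\end{equation}

\begin{proof}[Proof of Theorem \ref{char}]
(i) For $|\xi|^2\le x$ we have $1-\cos(\xi\cdot v)\le2m(x|v|^2)$. The mean of $1-\cos(\xi\cdot v)$ over the sphere $|\xi|^2=x$ is $1-r^{-1}\sin r\ge c\,m(r^2)$, where $r=\sqrt x|v|$. Hence $\Omega_F(x)\asymp\int m(x|v|^2)dF$, and we apply $e^{T\cB}$. If $F\in P_\alpha$ or $\hat F\in\cK^\alpha$, then $\Omega_F(x)\le Cx^{\alpha/2}$, and $e^{T\cB}x^{\alpha/2}=e^{\ell_\alpha T}x^{\alpha/2}$.

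(ii) Extend $\beta$ by zero to $(0,1)$ and put
\[
\cW(y)=e^{-sy}W_T(e^y),\quad h(y)=\min\{e^{(1-s)y},e^{-sy}\},\quad\nu(u)=e^{-(1+s)u}\beta(e^{-u})\mathbf 1_{u>0}.
\]
Then $\nu$ is locally integrable, $\nu(u)\sim\kappa u^{\rho-1}$ as $u\to\infty$, and
\[
\cW=h*e^{*T\nu},\qquad e^{*T\nu}=\delta_0+\sum_{k\ge1}\frac{T^k}{k!}\nu^{*k}.
\]
Let $A=\kappa\Gamma(\rho)T$ and $N=(A(y/\rho)^\rho)^{1/(\rho+1)}$. We must show that $\log\cW(y)\sim(\rho+1)N$ as $y\to\infty$.

For $0<p\le1-s$ we have $h(y)\le e^{py}$, and therefore
\[
\log\cW(y)\le py+T\int_0^\infty e^{-pu}\nu(u)\,du=py+(1+o(1))Ap^{-\rho}\qquad(p\to0).
\]
The choice $p=\rho N/y$ gives $\log\cW(y)\le(\rho+1+o(1))N$.

Given $\ve\in(0,1)$, choose $u_0>0$ with $\nu(u)\ge(1-\ve)\kappa(u-u_0)^{\rho-1}$ for $u>u_0$. The convolution powers of the right side are Beta integrals. Since $h(y-u)\ge e^{-1}$ for $u\in[y,y+1]$, we get for $y>ku_0$
\[
\cW(y)\ge\frac{((1-\ve)A)^k\,(y-ku_0)^{k\rho-1}}{e\,k!\,\Gamma(k\rho)} .
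\]
Take $k=\lceil N\rceil=o(y)$. By Stirling's formula, $\log\cW(y)\ge(\rho+1+\log(1-\ve)+o(1))N$. Letting $\ve\to0$ proves (ii).

(iii) Let $\nu^0=\kappa\mathbf 1_{u>0}$ and $\cW^0=h*e^{*T\nu^0}$. For $u>0$ the measure $e^{*T\nu^0}$ has the density
\[
\sum_{k\ge1}\frac{(\kappa T)^ku^{k-1}}{k!\,(k-1)!}=\sqrt{\frac{\kappa T}u}\,I_1\big(2\sqrt{\kappa Tu}\big)\asymp M(u):=(1+u)^{-3/4}e^{2\sqrt{\kappa Tu}},
\]
where $I_1$ is the modified Bessel function. For every $\ve>0$ we have $M(u)\le C_\ve e^{\ve|u-y|}M(y)$ for $u,y\ge0$, while $h$ decays exponentially at both ends. Hence $\cW^0\asymp M$ on $[0,\infty)$. Also $\cW^0$ and $\cW$ are bounded on $(-\infty,0]$. As $M$ is eventually increasing, $\cW^0(y-u)\le C\cW^0(y)$ for $y,u\ge0$.

By hypothesis $\nu^1=|\nu-\nu^0|$ is integrable, so $\Pi=e^{*T\nu^1}$ is a finite measure on $[0,\infty)$. From $\nu\le\nu^0+\nu^1$ we obtain $\cW\le\cW^0*\Pi\le C\cW^0$ on $[0,\infty)$. Consequently $\cW(y-u)\le C\cW^0(y)$ for $y,u\ge0$. We also have $\cW(y-u)\le e^{su}\cW(y)$, because $W_T$ is non-decreasing. Now $\nu^0\le\nu+\nu^1$ gives, for $y\ge0$ and $L>0$,
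\[
\cW^0(y)\le(\cW*\Pi)(y)\le e^{sL}\Pi([0,L])\,\cW(y)+C\,\Pi((L,\infty))\,\cW^0(y).
\]
For large $L$ the last term is absorbed by the left side. Thus $\cW\asymp M$ on $[0,\infty)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{loss}}\label{s3}

\subsection{Estimates on the collision operator}
Put $w=v-v_*$. For fixed $z$ the collision rule reads
\[
v'=v+h,\qquad v_*'=v_*-h,\qquad h=-zw+\sqrt{z(1-z)}\,|w|\,\omega ,
\]
where $\omega$ runs over the unit circle orthogonal to $w$. We denote the mean over this circle by a bar, and set
\[
q_z(F,\psi)=\frac12\iint\big\{\overline{\psi(v')}+\overline{\psi(v_*')}-\psi(v)-\psi(v_*)\big\}\,dF(v)dF(v_*).
\]
Then $\la Q_n(F),\psi\ra=\int q_z(F,\psi)\beta_n(z)\,dz$.

\begin{lemm}\label{coll}
Let $F\in P_0$, $U=U_F$ and $x>0$.

{\rm(a)} If $\psi\in C^2(\RR^3)$, $|\psi|\le M$ and $\|D^2\psi\|\le Mx$, then $|q_z(F,\psi)|\le16M\,U(zx)$.

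{\rm(b)} $(1-2U(x))\,U(zx)-zU(x)\le q_z(F,\psi_x)\le U(zx)$.
\end{lemm}

\begin{proof}
(a) We have $|h|^2=z|w|^2$ and $\bar h=-zw$. In Taylor's formula the first order terms add up to $-zw\cdot(\nabla\psi(v)-\nabla\psi(v_*))$. So the expression in braces is at most $2Mxz|w|^2$ in modulus. It is also at most $4M$. Therefore, by \eqref{triangle} and \eqref{UW} with $t=0$,
\begin{equation}\label{dom}
|q_z(F,\psi)|\le2M\iint m(zx|w|^2)\,dF\,dF\le16M\,U(zx).
\end{equation}

(b) By symmetry, $q_z(F,\psi_x)=\iint\overline{\psi_x(v')}\,dFdF-U(x)$. If $\phi$ is a suitable angle on the circle, we have the identity behind Povzner's inequality,
\[
|v'|^2=(1-z)|v|^2+z|v_*|^2+2\sqrt{z(1-z)}\,|v\times v_*|\cos\phi .
\]
Put $p=(1-z)x|v|^2$ and $r=zx|v_*|^2$. For some $\lambda\in[0,1]$,
\[
\overline{e^{-x|v'|^2}}=e^{-p-r}\sum_{k\ge0}\frac{(\lambda^2pr)^k}{(k!)^2},
\]
and the sum lies between $1$ and $1+(e^p-1)(e^r-1)$. With $P=1-e^{-p}$ and $R=1-e^{-r}$, this says
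\[
P+R-2PR\le\overline{\psi_x(v')}\le P+R-PR .
\]
Now $P$ depends only on $v$ and has integral $U((1-z)x)$, while $R$ depends only on $v_*$ and has integral $U(zx)$. We conclude with $(1-z)U(x)\le U((1-z)x)\le U(x)$.
\end{proof}

If $\cB U_F(1)<\infty$, part (a) allows us to define $\la Q_\infty(F),\psi\ra=\int q_z(F,\psi)\beta\,dz$ for all smooth $\psi$ that are bounded with their derivatives. Integrating (b), we have for $n\le\infty$
\begin{equation}\label{two-sided}
(1-2U)\,\cB_nU-\Lambda U\le\la Q_n(F),\psi_x\ra\le\cB_nU\qquad\text{at every }x>0 .
\end{equation}
The left inequality will be used through the next lemma.

\begin{lemm}\label{linear}
Let $n\le\infty$, $G\in C([0,T];P_0)$ and $U(t,x)=U_{G_t}(x)$. Assume that $k(t)=\cB_nU(t,1)$ is integrable on $[0,T]$, and that for each $x$ the function $U(\cdot,x)$ is absolutely continuous with
\[
\partial_tU\ge(1-2U)\cB_nU-\Lambda U .
\]
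Then, for $0\le\tau\le t\le T$ and $0<x\le1$,
\[
e^{(t-\tau)\cB_n}U(\tau,x)\le\exp\Big(\Lambda T+2\int_0^Tk\Big)\,U(t,x).
\]
\end{lemm}

\begin{proof}
For $x\le1$ we have $\cB_nU(t,x)\le k(t)$, so $\partial_tU\ge\cB_nU-(\Lambda+2k)U$. Hence $\tilde U=U\exp\int_0^t(\Lambda+2k)$ satisfies
\[
\tilde U(t)\ge\tilde U(\tau)+\int_\tau^t\cB_n\tilde U(t')\,dt'\qquad\text{on }(0,1].
\]
The operator $\cB_n$ preserves order, and on $(0,1]$ it only involves values on $(0,1]$. Iteration gives $\tilde U(t)\ge e^{(t-\tau)\cB_n}\tilde U(\tau)$ there.
\end{proof}

\subsection{Existence by cutoff approximation}\label{ss-exist}
For finite $n$ and any $F_0\in P_0$, the cutoff equation has a unique global solution $F^n$, which is $C^1$ in time for the total variation norm \cite{Wild,Bob}. By Bobylev's formula, its Fourier transform satisfies
\begin{equation}\label{bobylev}
\partial_t\vp^n+\gamma_n\vp^n=\int_{\Sp}b_n\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)\vp^n(\xi^+)\vp^n(\xi^-)\,d\sigma,\qquad\xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
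\end{equation}
Here $\xi^+\perp\xi^-$, $|\xi^-|^2=z|\xi|^2$ and $|\xi^+|^2=(1-z)|\xi|^2$. We abbreviate $g(\xi^\pm)$ to $g^\pm$.

\begin{prop}\label{exist}
If $F_0\in\cA_T$, then every subsequence of $(F^n)$ has a further subsequence converging in $C([0,T];P_0)$ to a solution. This solution satisfies $U_{F_t}\le e^{t\cB}U_{F_0}$.
\end{prop}

\begin{proof}
Put $U^n(t)=U_{F^n_t}$ and $V(t)=e^{t\cB}U_{F_0}$. By \eqref{two-sided}, $U^n(t)\le U_{F_0}+\int_0^t\cB_nU^n$. We iterate this inequality. The remainder after $k$ steps is at most $(\gamma_nt)^k/k!$, so $U^n(t)\le V(t)$.

By \eqref{UW} and dominated convergence, $V(T,x)\to0$ as $x\to0$. Hence the measures $F^n_t$, $n\in\NN$, $t\le T$, are tight. Moreover
\[
\int_0^T\cB V(t,1)\,dt=V(T,1)-V(0,1)<\infty .
\]
For $\psi\in C_c^\infty$, Lemma \ref{coll}(a) gives $|\frac d{dt}\int\psi\,dF^n_t|\le C_\psi\cB V(t,1)$. By the Ascoli--Arzel\`a theorem, a subsequence converges in $C([0,T];P_0)$ to some $F$, and $U_{F_t}\le V(t)$. For $j\le n$ the same lemma gives
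\[
\Big|\int\psi\,dF^n_t-\int\psi\,dF_0-\int_0^t\la Q_j(F^n_\tau),\psi\ra\,d\tau\Big|\le C_\psi\int_0^T(\cB-\cB_j)V(\tau,1)\,d\tau .
\]
The quantity $\la Q_j(F),\psi\ra$ is the integral of a bounded continuous function of $(v,v_*)$ against $F\otimes F$. We may therefore let $n\to\infty$ along the subsequence. The right side tends to zero as $j\to\infty$, and \eqref{weak} follows.
\end{proof}

\subsection{Necessity of the condition}
We now start from an arbitrary solution.

\begin{prop}\label{necessary}
Let $F$ be a solution on $[0,T]$ and $U(t)=U_{F_t}$. Then $\int_0^T\cB U(t,1)\,dt<\infty$, and
\begin{equation}\label{strong}
\int\psi\,dF_t-\int\psi\,dF_0=\int_0^t\la Q_\infty(F_\tau),\psi\ra\,d\tau
\end{equation}
for all smooth $\psi$ that are bounded with their derivatives. Furthermore, there is a constant $C$ such that
\begin{equation}\label{backward}
e^{(t-\tau)\cB}U(\tau,x)\le C\,U(t,x),\qquad0\le\tau\le t\le T,\quad0<x\le1 .
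\end{equation}
In particular $F_0\in\cA_T$.
\end{prop}

\begin{proof}
The set $\{F_t;\,t\le T\}$ is compact, hence tight. So there is $x_0\in(0,1]$ with $U(t,x_0)\le1/4$ for all $t\le T$. Write $e^{-x_0|v|^2}=\chi+r$, where $\chi\in C_c^\infty$, $|r|\le1/64$ and $\|D^2r\|\le x_0/64$. Then $-\chi=\psi_{x_0}+r-1$. By \eqref{two-sided} and Lemma \ref{coll}(a),
\[
\la Q_n(F_t),-\chi\ra\ge\frac12\cB_nU(t,x_0)-\Lambda-\frac14\cB_nU(t,x_0).
\]
By \eqref{weak}, the integral of the left side over $[0,T]$ is bounded as $n\to\infty$. Monotone convergence gives $\int_0^T\cB U(t,x_0)dt<\infty$, and by \eqref{cone} the same is true with any $x$ in place of $x_0$.

Lemma \ref{coll}(a) now turns \eqref{weak} into \eqref{strong} for $\psi\in C_c^\infty$. A general $\psi$ is the pointwise limit of test functions that are bounded in $C^2$. We pass to the limit by dominated convergence, using the majorant $Cm(z|w|^2)$ from \eqref{dom}.

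Taking $\psi=\psi_x$ and using \eqref{two-sided}, we see that Lemma \ref{linear} applies with $n=\infty$. This is \eqref{backward}. The choice $\tau=0$, $t=T$, $x=1$, together with \eqref{UW}, gives $F_0\in\cA_T$.
\end{proof}

\subsection{Stability and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{exist} and \ref{necessary} give the criterion for existence. We prove \eqref{stab}, which contains uniqueness. The estimate \eqref{tails} then follows from these two propositions and \eqref{UW}.

Put $S(t)=U_{F_t}+U_{\tilde F_t}$, $D_0=D(0,\cdot)$ and $(\cT g)(t)=\int_0^t\cB g(\tau)\,d\tau$. The function $D$ is continuous, and non-decreasing in $x$. Let $|\xi|^2\le x$. We use \eqref{strong} with $\psi(v)=e^{-iv\cdot\xi}$, to which Lemma \ref{coll}(a) applies with $M=1$. A first consequence is
\begin{equation}\label{D1}
D\le D_0+16\,\cT S .
\end{equation}
Next we split $b=b_n+(b-b_n)$ and apply Bobylev's formula to the first part:
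\[
(\partial_t+\gamma_n)(\vp-\tilde\vp)=\int_{\Sp}b_n(\vp^+\vp^--\tilde\vp^+\tilde\vp^-)\,d\sigma+R_n,\qquad|R_n|\le16(\cB-\cB_n)S(t,x).
\]
Since $|\vp^+\vp^--\tilde\vp^+\tilde\vp^-|\le D(t,x)+D(t,zx)$, we obtain
\[
e^{\gamma_nt}D(t,x)\le D_0(x)+\int_0^te^{\gamma_n\tau}\big\{\gamma_nD(\tau,x)+g_n(\tau)\big\}\,d\tau ,
\]
where $g_n(\tau)=\cB_nD(\tau,x)+16(\cB-\cB_n)S(\tau,x)$. Gronwall's lemma gives $D(t,x)\le D_0(x)+\int_0^tg_n$. Letting $n\to\infty$, we find $D\le D_0+\cT D$.

Iterate this $k$ times and insert \eqref{D1} in the last term. The result is
\begin{equation}\label{D2}
D(t)\le e^{t\cB}D_0+16\,\cT^{k+1}S(t),\qquad k\ge1 .
\end{equation}
By \eqref{backward}, applied to both solutions,
\[
\sum_{k\ge0}\cT^{k+1}S(t,1)=\int_0^t\cB\big[e^{(t-\tau)\cB}S(\tau)\big](1)\,d\tau\le Ct\,\cB S(t,1).
\]
The right side is finite for almost every $t$. For such $t$ we have $\cT^{k+1}S(t,1)\to0$, and then $\cT^{k+1}S(t,x)\to0$ for all $x$ by \eqref{cone}. So \eqref{D2} gives \eqref{stab} for almost every $t$. It holds for every $t$, because its left side is continuous and its right side is non-decreasing in $t$.
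\end{proof}

\subsection{Loss of mass}\label{ss-loss}
Fix $n<\infty$ and $F_0\in P_0$. Let $G_t$ be the law of $v-v_*$ under $F^n_t\otimes F^n_t$, so that $\hat G_t=H:=|\vp^n|^2$. From \eqref{bobylev} and $2|\vp^n||\vp^{n,+}\vp^{n,-}|\le H+H^+H^-$,
\begin{equation}\label{subsol}
\partial_tH\le\int_{\Sp}b_n(H^+H^--H)\,d\sigma .
\end{equation}
The right side is the Fourier transform of $Q_n(G_t)$. Gaussians have positive Fourier transforms, so $Y(t,x)=U_{G_t}(x)$ satisfies $\partial_tY\ge\la Q_n(G_t),\psi_x\ra$. By \eqref{two-sided},
\begin{equation}\label{Y}
\partial_tY\ge(1-2Y)\cB_nY-\Lambda Y .
\end{equation}

The concentration of $F^n_t$ is measured by
\begin{equation}\label{E}
E_n(t)=\int e^{-|\xi|^2}H(t,\xi)\,d\xi=\pi^{3/2}\int e^{-|w|^2/4}dG_t(w)\ge e^{-R^2}F^n_t\big(B(a,R)\big)^2 .
\end{equation}
We estimate it by a Nash type argument, using the change of variables $\xi\mapsto\xi^+$ as in \cite{ADVW}.

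\begin{prop}\label{nash}
There is an absolute constant $C$ such that, for all $n$ and $T$,
\begin{equation}\label{nash-est}
\iint W_{n,T}(|v-v_*|^2)\,dF_0(v)dF_0(v_*)\le2\exp\big(\Lambda T+Ce^{8\Lambda T}E_n(T)^{-2}\big).
\end{equation}
\end{prop}

\begin{proof}
Put $k(t)=\cB_nY(t,1)$. By \eqref{Y}, Lemma \ref{linear} and \eqref{UW}, the left side is at most $2\exp(\Lambda T+2\int_0^Tk)$. It remains to bound $\int_0^Tk$.

For fixed $z$ and $|\xi|$, the directions of $\xi^+$ and $\xi^-$ form an orthonormal pair with rotation invariant distribution. Hence, for $\Theta\ge0$,
\[
\iint b_n\,\Theta(\xi^+,\xi^-)\,d\sigma d\xi=\int\frac{\beta_n(z)}{(1-z)^{3/2}}\int_{\RR^3}\overline{\Theta\Big(\eta,\sqrt{\tfrac z{1-z}}\,|\eta|\,\omega\Big)}\,d\eta\,dz ,
\]
where the bar now denotes the mean over unit vectors $\omega\perp\eta$. Multiply \eqref{subsol} by $e^{-|\xi|^2}$, integrate, and write
\[
H^+H^--H=(H^+-H)-H^+(1-H^-).
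\]
Note that $|\xi|^2=|\eta|^2/(1-z)\in[|\eta|^2,2|\eta|^2]$ and $(1-z)^{-3/2}-1\le4z$. So the first term contributes at most $4\Lambda E_n$. For the second, the Bessel function $J_0$ satisfies $1-J_0(r)\ge c\,m(r^2)$, and so
\begin{align*}
\overline{1-H\big(\sqrt{\tfrac z{1-z}}\,|\eta|\,\omega\big)}&=\int\Big\{1-J_0\Big(\sqrt{\tfrac z{1-z}}\,|\eta\times w|\Big)\Big\}dG_t(w)\\
&\ge c\int_{w\ne0}m(z|w|^2)\,m\Big(\Big|\eta\times\frac w{|w|}\Big|^2\Big)\,dG_t(w).
\end{align*}
For any unit vector $e_0$, H\"older's inequality and $H\le1$ give
\[
E_n\le\Big(\int e^{-2|\eta|^2}H\,m(|\eta\times e_0|^2)\,d\eta\Big)^{1/3}\Big(\int e^{-|\eta|^2/2}m(|\eta\times e_0|^2)^{-1/2}d\eta\Big)^{2/3}.
\]
The last integral is finite and independent of $e_0$. Since $\int\Psi_n(|w|^2)dG_t\ge k(t)$, we arrive at
\[
E_n'\le4\Lambda E_n-c\,k\,E_n^3 .
\]
Thus $(e^{8\Lambda t}E_n^{-2})'\ge2ck$, and $2c\int_0^Tk\le e^{8\Lambda T}E_n(T)^{-2}$.
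\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
The first assertion follows from Proposition \ref{exist} and uniqueness. Let $F_0\notin\cA_T$. By \eqref{triangle}, $\int W_T(|v-v_*|^2)dF_0(v)=\infty$ for every $v_*$. By monotone convergence, the left side of \eqref{nash-est} tends to infinity with $n$. Hence $E_n(T)\to0$, and \eqref{E} gives the second assertion.

For $T<T_*$ we may let $n\to\infty$ in \eqref{nash-est}, so this inequality holds for the solution $F$ and the weight $W_T$. If $F_0\notin\cA_{T_*}$, its left side tends to infinity as $T\uparrow T_*$, and we conclude in the same way.
\end{proof}

\subsection{Continuity of moments}\label{ss-moments}
We justify Remark \ref{recover}. Assume \eqref{alpha} with $\alpha<2$, and let $F_0\in P_\alpha$. With $c_\alpha=\int_0^\infty m(x)x^{-1-\alpha/2}dx$, scaling gives
\[
\int_0^\infty W_t(x|v|^2)\,\frac{dx}{x^{1+\alpha/2}}=c_\alpha e^{\ell_\alpha t}|v|^\alpha,\qquad t\ge0 .
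\]
Hence $c_\alpha\int|v|^\alpha dF_t$ is the integral of $\int m(x|v|^2)dF_t$ against $x^{-1-\alpha/2}dx$. The integrand is continuous in $t$. For $t\le T$ and all $x>0$, Proposition \ref{exist} bounds it by $2\int W_T(x|v|^2)dF_0$, which is integrable. By dominated convergence, the moment of order $\alpha$ is finite and continuous in $t$.

\section{Proof of Theorem \ref{smooth}}\label{s4}

We prove the estimates for the cutoff solutions, with constants independent of $n$, and then let $n\to\infty$. Until then we write $\vp$ for $\vp^n$, and $x=|\xi|^2$. The tool is the following comparison principle.

\begin{lemm}\label{compare}
Let $I=[t_0,t_1]$, and let $\Phi:I\times\RR^3\to(0,1]$ be continuous, Lipschitz in $t$ for each $\xi$, and such that $|\vp(t_0,\cdot)|\le\Phi(t_0,\cdot)$. Put $\phi=\min\{|\vp|,\Phi\}$. Suppose that for each $\xi\neq0$ either $|\vp(\cdot,\xi)|\le\Phi(\cdot,\xi)$ on $I$, or
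\begin{equation}\label{super}
\partial_t\Phi+\gamma_n\Phi\ge\int_{\Sp}b_n\,\phi^+\phi^-\,d\sigma\qquad\text{a.e. on }I .
\end{equation}
Then $|\vp|\le\Phi$ on $I\times\RR^3$.
\end{lemm}

\begin{proof}
Let $r(t)=\sup_{\xi}(|\vp|-\phi)\in[0,1]$. By continuity the supremum may be taken over $\xi\ne0$. We have $|\vp^+\vp^-|\le\phi^+\phi^-+2r$. At a point $\xi$ where \eqref{super} holds, Duhamel's formula for \eqref{bobylev} gives
\[
|\vp(t,\xi)|\le\Phi(t,\xi)+2\gamma_n\int_{t_0}^tr(\tau)\,d\tau .
\]
At the other points this holds by assumption. Hence $r(t)\le2\gamma_n\int_{t_0}^tr$, and $r=0$.
\end{proof}

We first show that a uniform gap between $|\vp|$ and $1$ is converted into decay at the optimal rate.

\begin{prop}\label{gain}
If $|\vp(t_0,\xi)|\le e^{-3c\,m(x)}$ for all $\xi$, with $0<c\le1$, then
\[
|\vp(t,\xi)|\le\exp\Big(-c\min\Big\{x,\ \frac{t-t_0}2\Psi_n(x)\Big\}\Big)\qquad\text{for all }t\ge t_0 .
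\]
\end{prop}

\begin{proof}
Since $m$ is subadditive and $|\xi^+|^2+|\xi^-|^2=x$, the function $e^{-3cm(x)}$ satisfies \eqref{super}. Therefore
\begin{equation}\label{persist}
|\vp(t,\xi)|\le e^{-3cm(x)}\qquad\text{for all }t\ge t_0 .
\end{equation}
Now take $\Phi=e^{-g}$ with
\[
g(t,x)=c\,m(x)+c\min\Big\{x,\ \frac{t-t_0}2\Psi_n(x)\Big\}.
\]
At $t=t_0$ we have $|\vp|\le\Phi$. If $x\le2$, then $g\le3cm(x)$, and $|\vp|\le\Phi$ by \eqref{persist}.

Let $x>2$. Then $m((1-z)x)=m(x)=1$. The second term of $g$ belongs to $\cC$, so it is subadditive. Consequently
\[
g(t,(1-z)x)+g(t,zx)-g(t,x)\ge c\,m(zx).
\]
Using $1-e^{-y}\ge y/2$ on $[0,1]$, we obtain
\begin{align*}
\gamma_n\Phi-\int_{\Sp}b_n\Phi^+\Phi^-d\sigma&\ge\Phi\int\big(1-e^{-cm(zx)}\big)\beta_n(z)\,dz\\
&\ge\frac c2\Psi_n(x)\,\Phi\ge\Phi\,\partial_tg=-\partial_t\Phi .
\end{align*}
This implies \eqref{super}, and Lemma \ref{compare} applies.
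\end{proof}

A measure need not have such a gap initially. For a measure carried by a line or by a lattice, $|\vp_0|$ equals $1$ at arbitrarily large frequencies. The next proposition shows that the collisions create the gap. A related count of the angles for which $\xi^-\cdot w$ is close to $2\pi\mathbb Z$ appears in \cite{TW}.

\begin{prop}\label{gap}
There is $c_1\in(0,1]$, depending only on $b$, such that for all $n\ge1$
\[
|\vp(t,\xi)|\le\exp\big(-c_1d_0\,t\,m(x)\big),\qquad0\le t\le1 .
\]
\end{prop}

\begin{proof}
Recall that $b_1=\min\{b,1\}\le b_n$ and $0<\gamma_1\le4\pi$. We claim that, with $c>0$ depending only on $\gamma_1$,
\begin{equation}\label{arch}
\int_{\Sp}b_1\big(1-\cos(\xi^-\cdot w)\big)\,d\sigma\ge c\,m(|\xi|^2|w|^2).
\end{equation}
Let $L=|\xi||w|>0$. When $\sigma$ is uniformly distributed on $\Sp$, the number $\xi^-\cdot w$ is uniformly distributed on an interval of length $L$. At most $2\max\{1,L\}$ points of $2\pi\mathbb Z$ lie within distance $1$ of this interval. So for $0<\ve\le1$, the set of $\sigma$ with $\operatorname{dist}(\xi^-\cdot w,2\pi\mathbb Z)\le\ve\,m(L)$ has area at most $16\pi\ve$. Take $\ve=\gamma_1/(32\pi)$. The complement of this set has measure at least $\gamma_1/2$ for $b_1d\sigma$, and on it $1-\cos(\xi^-\cdot w)\ge2\pi^{-2}\ve^2m(L^2)$. This proves \eqref{arch}.

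Let $G_t$ and $Y$ be as in Subsection \ref{ss-loss}. By \eqref{Y}, $\partial_tY\ge-\Lambda Y$ wherever $Y\le1/2$. Since $Y(0,1)\ge d_0/2$ and $d_0\le1$, it follows that $Y(t,1)\ge e^{-\Lambda}d_0/2$ for $t\le1$. We integrate \eqref{arch} against $G_t$, and use $m(x|w|^2)\ge m(x)m(|w|^2)$. This gives, for $t\le1$,
\[
\int_{\Sp}b_1(1-|\vp^-|)\,d\sigma\ge\frac12\int_{\Sp}b_1(1-|\vp^-|^2)\,d\sigma\ge\frac c2\,m(x)\,Y(t,1)\ge c_2d_0\,m(x),
\]
where $c_2>0$ depends only on $b$.

Take $\Phi=e^{-\lambda tm(x)}$ on $[0,1]$, with $\lambda=c_1d_0$ and $c_1=\min\{1,c_2/(1+\gamma_1)\}$. We bound $\phi^+\phi^-$ by $\Phi^+\Phi^-\le\Phi$ against the kernel $b_n-b_1$, and by $|\vp^-|$ against $b_1$. Thus
\[
\int_{\Sp}b_n\phi^+\phi^-d\sigma\le(\gamma_n-\gamma_1)\Phi+\gamma_1-c_2d_0\,m(x).
\]
On the other hand,
\[
\partial_t\Phi+\gamma_1\Phi\ge-\lambda m(x)+\gamma_1\big(1-\lambda m(x)\big)\ge\gamma_1-c_2d_0\,m(x).
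\]
So \eqref{super} holds at every $\xi\ne0$, and Lemma \ref{compare} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Theorems \ref{main} and \ref{loss}, every solution is the limit of its cutoff approximations. Also $\Psi_n\uparrow\Psi$. So it suffices to prove the bounds for $\vp^n$, with $\Psi_n$ in place of $\Psi$.

We may assume $d_0>0$ and $t>0$. Put $t_0=\min\{1,t\}/2$. By Proposition \ref{gap}, Proposition \ref{gain} applies with $c=c_1d_0t_0/3$. Since $t-t_0\ge t/2$, we obtain \eqref{upper} with $c_b=c_1/24$.

Suppose that $F_0$ has a non-zero absolutely continuous part. Then $G_0\ge g_0(w)dw$ for some non-zero, compactly supported $g_0\ge0$ in $L^1$, and
\[
1-|\vp_0(\xi)|^2\ge\int(1-\cos(\xi\cdot w))\,g_0(w)\,dw\ge c\,m(x).
\]
The last inequality follows from Taylor's formula for small $\xi$, from the Riemann--Lebesgue lemma for large $\xi$, and from continuity and positivity in between. Hence Proposition \ref{gain} applies with $t_0=0$.

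Finally let $\vp_0\ge e^{-|\xi|^2}$. Then $\Omega_{F_0}(x)\le x$, and the solution is global by Theorems \ref{char}(i) and \ref{main}. By Wild's formula \cite{Wild}, $\vp^n=\sum_{k\ge1}e^{-\gamma_nt}(1-e^{-\gamma_nt})^{k-1}p_k$, where
\[
p_1=\vp_0,\qquad p_k=\frac1{(k-1)\gamma_n}\sum_{j=1}^{k-1}\int_{\Sp}b_n\,p_j^+p_{k-j}^-\,d\sigma .
\]
By induction $p_k\ge e^{-|\xi|^2}$, and so $\vp^n\ge e^{-|\xi|^2}$. Fix $x$, and let $y(t)=\min_{|\eta|^2\le x}\vp^n(t,\eta)$. For $|\eta|^2\le x$,
\[
\int_{\Sp}b_n\,\vp^n(\eta^+)\vp^n(\eta^-)\,d\sigma\ge y(t)\int e^{-zx}\beta_n(z)\,dz\ge\big(\gamma_n-\Psi_n(x)\big)\,y(t).
\]
Hence $e^{\gamma_nt}y(t)\ge y(0)+(\gamma_n-\Psi_n(x))\int_0^te^{\gamma_n\tau}y(\tau)d\tau$. As $\gamma_n\ge\Psi_n(x)$, iteration gives $y(t)\ge y(0)e^{-t\Psi_n(x)}$. The two lower bounds together imply \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gevrey}]
Since $\Psi(x)\le\Lambda x$, we have $\min\{x,t\Psi(x)\}\ge\min\{\Lambda^{-1},t\}\Psi(x)$.

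(i) If $\Psi(x)/\log x\to\infty$, then \eqref{upper} shows that $\vp(t,\cdot)$ decays faster than any power for $t>0$. Otherwise there are $r_j\to\infty$ with $\Psi(r_j^2)\le C\log r_j$. Take $\vp_0=(1+e^{-|\xi|^2})/2$. By \eqref{lower},
\[
\int_{|\xi|\le r_j}\vp(t,\xi)^2d\xi\ge r_j^{3-2Ct},
\]
so the solution is not in $L^2$ for small $t$.

(ii) In the notation of Section \ref{s2}, $\Psi(x)=x^s(h*\nu)(\log x)$. So for large $x$ we have $\Psi(x)\asymp x^s$ for the inverse power type, and $\Psi(x)\asymp(\log x)^{\mu+1}$ for the Debye--Yukawa type. The regularity follows from \eqref{upper}. The probability density $Ce^{-\sqrt2|v|}$ has the Fourier transform $(1+|\xi|^2/2)^{-2}\ge e^{-|\xi|^2}$, and \eqref{lower} shows that the exponents are optimal.
\end{proof}

When $\Psi(x)/\log x\to\infty$ and $d_0>0$, the bound \eqref{upper} and dominated convergence also give $f\in C((0,T];H^N)$ for every $N$. In the setting of Subsection \ref{ss-moments}, Scheff\'e's lemma then shows that $t\mapsto\la v\ra^\alpha f(t)$ is continuous from $(0,\infty)$ into $L^1$. This completes the justification of Remark \ref{recover}.

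\end{document}
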